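# LOCAL SPARSITY SUFFICES: REGRESSION WHEN THE RELEVANT VARIABLES CHANGE FROM POINT TO POINT

Claude

*Autonomous unpublished manuscript*

We study nonparametric regression in $d$ dimensions under the sole structural assumption that the gradient has at most $r$ nonzero entries at each point. The relevant variables may change with location, and all $d$ of them may matter somewhere. We show that this assumption removes the curse of dimensionality. For smoothness $s>1$, the minimax squared error is of exact order $n^{-2s/(2s+r)}+(\log d/n)^{2s/(2s+r-1)}$, and the upper bound holds for every design. For Lipschitz functions with almost everywhere sparse gradients, the full curse remains. The proof rests on a rigidity theorem: a continuously differentiable function with sparse gradients is a sum of functions of $r$ variables, and each of its values is determined by at most $r^3$ coordinates. Under a uniform design, a greedy procedure finds nearly determining coordinates at all points simultaneously, in polynomial time for fixed $r$, and attains the optimal sup-norm rate.

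**1. Introduction.** The accuracy of nonparametric regression deteriorates quickly as covariates are added. Let

$$Y_i=m(X_i)+\varepsilon_i,\qquad i=1,\dots,n, \tag{1.1}$$

where the $X_i\in[0,1]^d$ are independent with law $\mu$, and the $\varepsilon_i\sim N(0,\sigma^2)$ are independent of each other and of the covariates. If $m$ has smoothness $s$, the minimax squared error is of order $n^{-2s/(2s+d)}$ (Stone [18]). If $m$ depends only on an unknown set of $r$ covariates, with $r$ fixed, the rate improves to

$$n^{-2s/(2s+r)}+\frac{\log d}{n} \tag{1.2}$$

(Yang and Tokdar [23]; see Comminges and Dalalyan [6] for recovery of the set).

The rodeo of Lafferty and Wasserman [12] selects variables separately at each target point. The reason to select locally is that different variables may matter in different places. However, the theory in [12] assumes one set of relevant variables for the whole domain, and requires $d=O(\log n/\log\log n)$. The assumption that matches a local method is

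$$\|\nabla m(x)\|_0\le r\qquad\text{for every }x, \tag{1.3}$$

where $\|\cdot\|_0$ counts nonzero entries. We call such a function *locally sparse*. Nothing is assumed about the number, size or shape of the regions in which a given variable is active. It is not evident that (1.3) helps at all. The condition is infinitesimal, and when $d\gg\log n$ a small neighborhood of $x$ typically contains no data.

Earlier work on local selection does not decide the question. The methods of Bertin and Lecué [3], Miller and Hall [15] and Ausset, Clémençon and Portier [1] use a full-dimensional neighborhood of the target, and their guarantees need that neighborhood to be populated. Kohler, Krzyżak and Langer [10] allow the relevant variables to change across a fixed number of smoothed polytopes. Jeong and Ročková [8] and Xu, Ghosh and Tan [22] allow the structure to change across the boxes of a partition. Their functions may be discontinuous, and their rates depend on the partition. Yang and Tokdar [23] also treat sums of sparse functions, paying for each summand. Local selection is used in model explanation as well (Chen et al. [5]).

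In this paper we determine the minimax rate under (1.3). For every $s>1$ it is

$$\rho_n=n^{-2s/(2s+r)}+\Big(\frac{\log d}{n}\Big)^{2s/(2s+r-1)}. \tag{1.4}$$

Thus, for $\log d$ up to order $n^{1/(2s+r)}$, a locally sparse function can be estimated as accurately as a function of $r$ known variables. The second term is the exact price of letting the variables change. We also give two greedy estimators that run in polynomial time for fixed $r$. The first extends the rodeo to blocks of variables, and is optimal in the sup norm under a uniform design. The second boosts trees, and attains (1.4) under every design when $r>2s+1$.

The key step turns the infinitesimal condition (1.3) into an exact global identity, using only one continuous derivative. For two variables and $r=1$, this is the fact that a solution of $u_xu_y=0$ on a rectangle depends on one variable only; see Bruckner et al. [4]. We are not aware of an earlier statement of the general case. The identity lets us use ideas from Boolean complexity. Our bound on certificates adapts arguments of Nisan [16], Nisan and Szegedy [17] and Tal [20], and the rule of adding a highest-order interaction first is a noisy version of an argument of Midrijānis [14]. The boosting analysis follows the familiar convex-hull approach to greedy learning (Barron et al. [2]).

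Section 2 explains the main idea, Section 3 describes the estimators, and Section 4 gives examples. The results are stated in Section 5. Section 6 treats extensions and shows that the assumptions cannot simply be dropped. Proofs are in Section 7.

**2. Local sparsity: the main idea.** For $T\subset\{1,\dots,d\}$ and points $a,b$ of the cube, define the mixed difference

$$\Delta_Tf(a,b)=\sum_{U\subset T}(-1)^{|T\setminus U|}f(b_U,a_{U^c}). \tag{2.1}$$

This is an alternating sum over the vertices of a box with edges in the directions of $T$, which we call a *$T$-box*. We say that $f$ has *order at most $t$* if $\Delta_Tf\equiv0$ whenever $|T|>t$. Since $f(b)=\sum_T\Delta_Tf(a,b)$, this holds exactly when $f$ is a sum of functions of at most $t$ variables each. A set $S$ is a *certificate* for $f$ at $x$ if $f(y)=f(x)$ whenever $y_S=x_S$.

Our first step shows that (1.3) forces $m$ to have order at most $r$. For fixed $d$, this places $m$ in the interaction model of Stone [19]. That is not enough in high dimensions, since there are about $d^r$ possible interactions.

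The second step uses the fact that the same conclusion holds for $g\circ m$, for *every* function $g$. In particular, the indicator of a level set of $m$ has order at most $r$. A Boolean function of low order cannot be sensitive to many variables at once, and it follows that $m$ has a small certificate at each point. A certificate places no restriction on the remaining coordinates, so observations far from $x$ carry information about $m(x)$.

The third step converts certificates into trees. Put $q=\lceil s\rceil-1$. Divide $[0,1]$ into $K$ equal intervals, each closed on the left and the last also closed on the right. Place $q+1$ equally spaced interior nodes in each, and let $\Gamma_K$ be the set of all nodes. On interval $l$, let $\phi_{l,0},\dots,\phi_{l,q}$ be the Lagrange polynomials of its nodes, divided by a constant $c_q$ so that they are bounded by one, and let $\phi_{l,q+1}=1$. These functions are zero outside interval $l$.

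A *tree* of depth zero is a constant in $[-1,1]$. A tree of depth $t$ is a function

$$\tau(x)=\sum_{l=1}^K\phi_{l,p}(x_j)\,\tau_l(x), \tag{2.2}$$

for some label $(j,p)$ and trees $\tau_l$ of depth $t-1$. Write $\mathcal T_t(K)$ for the set of such trees. They are bounded by one, have order at most $t$, and have certificates of size at most $t$.

We show that $m$ is within $O(K^{-s})$ of a combination of a bounded number of trees of depth $r$. Such a tree has $K^r$ leaf values but at most $rK^{r-1}$ labels. These two counts give the two terms of (1.4).

**3. Greedy estimators.**

3.1. *The block rodeo.* Suppose that $\mu$ is uniform. Put

$$\eta_n=\Big(\frac{\log(dn)}{n}\Big)^{s/(2s+r)},\qquad K=\lceil\eta_n^{-1/s}\rceil. \tag{3.1}$$

Let $\kappa(u,v)$ be the kernel of the orthogonal projection onto piecewise polynomials of degree $q$ on the $K$ intervals. For $|U|\le r$, let

$$\widehat m_U(y)=\frac1n\sum_{i=1}^nY_i\prod_{j\in U}\{\kappa(y_j,X_{ij})-1\}. \tag{3.2}$$

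The factor $\kappa$ corresponds to bandwidth $1/K$, and the factor $1$ to an infinite bandwidth. So $\widehat m_U$ is a mixed difference of a kernel estimator with respect to its bandwidths. It plays the role of the bandwidth derivative in [12].

Fix a target $x$ and a current set $S$. For $T$ disjoint from $S$, with $|T|\le r$, define

$$\widehat f_T(y)=\sum_{U\subset S,\ |U|\le r-|T|}\widehat m_{U\cup T}(x_U,y_T),\qquad Z_T=\max_{y_T\in\Gamma_K^T}|\widehat f_T(y)|. \tag{3.3}$$

The statistic $Z_T$ measures the interaction of the variables in $T$ once those in $S$ are held at $x$. The algorithm is given in Figure 1.

> *The block rodeo*
>
> 1. *Set* $\lambda_t=c_0B_0^{\,r+1-t}\eta_n$ for $t=1,\dots,r+1$, and $S=\varnothing$.
> 2. *Repeat* at most $r^3$ times:
>
>    (a) Compute $Z_T$ for all $T$ disjoint from $S$ with $1\le|T|\le r$.
>
>    (b) If $Z_T\le\lambda_{|T|}$ for all of them, go to step 3.
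>
>    (c) Otherwise add to $S$ a largest $T$ with $Z_T>\lambda_{|T|}$.
> 3. *Output* $\widehat S(x)=S$ and $\widetilde m(x)=\widehat f_\varnothing$, computed for this $S$.

FIG. 1. *Greedy local selection. The constants $c_0$ and $B_0$ are specified in Section 7.3.*

3.2. *Boosting.* Now let $\mu$ be arbitrary. Let $J\ge0$ be the least integer with $2^{-2Js}\le\rho_n$, and let $B$ be the constant in Theorem 5.2 below. The algorithm in Figure 2 is the Frank–Wolfe method for least squares over

$$\mathcal C=\sum_{i=0}^JB2^{-is}\operatorname{conv}\mathcal T_r(2^i). \tag{3.4}$$

> *Multiscale boosting*
>
> 1. *Initialize* $f=0$.
> 2. *For* $t=0,\dots,n-1$:
>
>    (a) For each $i\le J$, find $\tau_i\in\mathcal T_r(2^i)$ maximizing $\sum_a\{Y_a-f(X_a)\}\tau_i(X_a)$.
>
>    (b) Replace $f$ by $\frac{t}{t+2}f+\frac{2}{t+2}\sum_iB2^{-is}\tau_i$.
> 3. *Output* $\overline m=f$.

FIG. 2. *A greedy estimator that requires no assumption on the design.*

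**4. Examples.**

4.1. *Switching between regimes.* Let

$$m(x)=\sum_a\psi_a(x_1)\,f_a(x_{R_a}), \tag{4.1}$$

where the functions are smooth, $|R_a|\le r-1$, and the $\psi_a$ have disjoint supports. Then (1.3) holds for any number of regimes, and the sets $R_a$ may cover all $d$ variables. If neighboring supports overlap, with at most two at any point, it holds with $2r-1$ in place of $r$. Further examples come from sums, products and smooth functions of locally sparse functions, for which the sparsities at most add.

4.2. *Certificates can be larger than $r$.* Let $\theta$ and $\omega$ be smooth, with supports in $(2/3,1]$ and $[0,1/3)$, and with $\theta(1)=\omega(0)=1$. Put

$$m(x)=\theta(x_1)\omega(x_3)+\theta(x_2)\omega(x_1)+\theta(x_3)\omega(x_2). \tag{4.2}$$

The three terms have disjoint supports, so $r=2$. Near the origin $m$ vanishes identically. Yet moving any one coordinate from $0$ to $1$ changes its value, so a certificate at the origin needs all three. Smoothing only in the locally active variables would therefore fail.

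4.3. *Computational cost.* Fix $r$ and $s$. Direct evaluation of (3.3) costs $O(nK^rd^r)=O(n^2d^r)$ operations per target point.

In Figure 2, let $V_t(w)$ be the maximum of $\sum_aw_a\tau(X_a)$ over $\tau\in\mathcal T_t(K)$. Then

$$V_0(w)=\Big|\sum_aw_a\Big|,\qquad V_t(w)=\max_{j,p}\sum_lV_{t-1}\big((w_a\phi_{l,p}(X_{aj}))_a\big). \tag{4.3}$$

Each observation enters one term of the sum over $l$. The best tree is therefore found in $O(nd^r)$ operations, and the whole algorithm takes $O(n^2d^r\log n)$.

**5. Properties of locally sparse regression.** We begin with the rigidity theorem, which needs no quantitative smoothness.

THEOREM 5.1. *Let $m\in C^1([0,1]^d)$. Then* (1.3) *holds if and only if $g\circ m$ has order at most $r$ for every function $g:\mathbb R\to\mathbb R$. In that case $m$ has a certificate of size at most $r^3$ at every point.*

For the statistical results, let $s>1$ and $1\le r\le d$. Let $\mathcal M$ be the class of functions satisfying the following conditions.

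(A1) On each line parallel to an axis, the derivatives of $m$ of orders $0,\dots,q$ are bounded by $L$, and the last is $(s-q)$-Hölder with constant $L$.

(A2) Condition (1.3) holds.

Condition (A1) is weaker than membership of the usual Hölder ball. It implies that $m\in C^1$, because $m$ is continuous and each $\partial_jm$ is a uniform limit of difference quotients. We assume that $n\ge2$ and $\log(dn)\le n$. Constants depend only on $r,s,L,\sigma$, and never on $n$, $d$ or $\mu$.

THEOREM 5.2. *There are constants $B$ and $M$ such that every $m\in\mathcal M$ has a uniformly convergent expansion*

$$m=\sum_{i\ge0}\frac{B2^{-is}}{M}\sum_{\nu=1}^M\tau_{i,\nu},\qquad\tau_{i,\nu}\in\mathcal T_r(2^i). \tag{5.1}$$

*For $0<\epsilon\le1$, the sup-norm covering numbers satisfy*

$$\log N(\epsilon,\mathcal M)\le C\big(\epsilon^{-r/s}+\epsilon^{-(r-1)/s}\log d\big). \tag{5.2}$$

Our main statistical result is the exact rate.

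THEOREM 5.3. *There is an estimator $\widehat m$, not depending on $\mu$, such that for every $\mu$*

$$\sup_{m\in\mathcal M}\mathbb E\int(\widehat m-m)^2\,d\mu\le C\rho_n. \tag{5.3}$$

*If $\mu$ is uniform, then*

$$\inf_{\widehat m}\sup_{m\in\mathcal M}\mathbb E\int(\widehat m-m)^2\,d\mu\ge c\rho_n. \tag{5.4}$$

COROLLARY 5.4. *Under the uniform design, the oracle rate $n^{-2s/(2s+r)}$ is attainable on $\mathcal M$ if and only if $\log d=O(n^{1/(2s+r)})$.*

The estimator in Theorem 5.3 searches a large net. The next two results concern the polynomial-time estimators.

THEOREM 5.5. *Let $\mu$ be uniform and $m\in\mathcal M$. With probability at least $1-1/n$, the block rodeo satisfies the following for all $x$ simultaneously.*

1. $|\widehat S(x)|\le r^4$.
2. $|\widetilde m(x)-m(y)|\le C\eta_n$ *for every $y$ that agrees with $x$ on $\widehat S(x)$. In particular, $\|\widetilde m-m\|_\infty\le C\eta_n$.*
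3. $\widehat S(x)$ *contains every $j$ with $|\partial_jm(x)|>C\eta_n^{1-1/s}$.*

*Conversely, every estimator has sup-norm error at least $c\eta_n$ with probability at least $1/4$, for some $m\in\mathcal M$ that depends on only $r$ variables.*

In the sup norm, then, local sparsity costs nothing compared with global sparsity.

THEOREM 5.6. *For every $\mu$ and every $m\in\mathcal M$, the boosting estimator satisfies*

$$\mathbb E\int(\overline m-m)^2\,d\mu\le C\rho_n+C\log n\sqrt{\frac{\log(2d)}{n}}. \tag{5.5}$$

*If $r>2s+1$, the second term can be omitted.*

**6. Extensions and limitations.**

6.1. *Rougher functions.* Suppose that every point has a neighborhood on which $m$ depends on at most $r$ variables. If $|T|>r$, then $\Delta_T(g\circ m)$ vanishes on small boxes, and hence on all boxes by subdivision. The upper bounds use sparsity only through this property, and the functions in the lower bounds satisfy the neighborhood condition. With it in place of (A2), Theorems 5.2, 5.3, 5.5 and 5.6 therefore hold for all $s>0$, apart from the statement about derivatives.

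6.2. *What cannot be weakened.* For a $C^1$ function, (1.3) holds everywhere as soon as it holds almost everywhere. Both the continuity of the gradient and sparsity away from the target are needed.

PROPOSITION 6.1. *Let $\mu$ be uniform.*

1. *Fix $d$. Over bounded $1$-Lipschitz functions with $\|\nabla m\|_0\le1$ almost everywhere, the minimax squared error is at least $c_dn^{-2/(2+d)}$.*
2. *Let $x$ be the center of the cube and let $d\ge2\log_2n$. No estimator of $m(x)$ is uniformly consistent over the functions that satisfy* (A1) *and are constant on $[3/8,5/8]^d$.*

Lafferty and Wasserman [12] conjectured a barrier near $d=\log n$. Part 2 shows that such a barrier is real when sparsity is assumed only near the target. Theorem 5.5 shows that it disappears when sparsity holds at every point, even though the variables change.

6.3. *Misspecification.* The proof of (5.3) applies to any $m$ bounded by $L$. It gives the bound $C\rho_n+C\inf_{f\in\mathcal M}\int(f-m)^2\,d\mu$.

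6.4. *Open questions.* We treat $r$ and $s$ as known and fixed, and our constants grow quickly with $r$. We have not shown that the exact rate (1.4) is attainable in polynomial time when $r\le2s+1$. Under the uniform design, the block rodeo comes within a power of $\log(dn)$ of it, with high probability. We also make no attempt to remove the factor $d^r$ from the running time. Statistical query lower bounds suggest that a factor $d^{\Omega(r)}$ is needed even for globally sparse functions (Joshi, Misiakiewicz and Srebro [9]).

**7. Proofs of technical results.** We first prove three lemmas. Open sets are relative to the cube. We use repeatedly that $\Delta_T$ is additive when a $T$-box is subdivided.

LEMMA 7.1. *Let $m\in C^1([0,1]^d)$, let $T$ be nonempty, and suppose that $\prod_{j\in T}\partial_jm=0$ on an open set $\Omega$. Then $\Delta_T(g\circ m)=0$ on every closed $T$-box in $\Omega$, for every function $g$.*

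PROOF. We use induction on $|T|$, for all $\Omega$ and $g$ at once. If $|T|=1$, then $m$ is constant on the box. Let $|T|>1$. A given box involves finitely many values of $g$, so we may take $g$ to be a polynomial. Choose $j\in T$, and put

$$T'=T\setminus\{j\},\qquad\Omega'=\Omega\cap\{\partial_jm\ne0\}.$$

On the open set $\Omega'$ we have $\prod_{i\in T'}\partial_im=0$, so the induction hypothesis applies there.

Let $\chi$ be a continuous function that vanishes near zero, and put $u=g'(m)\,\chi(\partial_jm)$. We claim that

$$\Delta_{T'}u=0\quad\text{on every closed }T'\text{-box in }\Omega. \tag{7.1}$$

Every point of $\Omega$ either belongs to $\Omega'$ or has a neighborhood on which $u=0$. By compactness and subdivision, it is enough to prove (7.1) for a box contained in $\Omega'$.

The translates of this box by $te_j$ stay in $\Omega'$ for $t$ in a nondegenerate interval containing zero. For each vertex $v$, put $\varphi_v(t)=m(v+te_j)$. Each set $\{t:\varphi_v(t)=\varphi_w(t)\}$ is closed, so its boundary is nowhere dense. For $t$ outside these finitely many boundaries,

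$$\varphi_v(t)=\varphi_w(t)\quad\Longrightarrow\quad\varphi_v'(t)=\varphi_w'(t), \tag{7.2}$$

because the two functions then agree near $t$.

For such $t$, the value of $u$ at a vertex of the translated box is determined by the value of $m$ there. That is, $u=g_t\circ m$ on these vertices, for some function $g_t$. The induction hypothesis, applied to $g_t$, gives $\Delta_{T'}u=0$ on the translated box. These values of $t$ are dense and $u$ is continuous, so the same holds at $t=0$. This proves (7.1).

Now let $\chi$ tend uniformly to the identity. We obtain $\Delta_{T'}\,\partial_j(g\circ m)=0$ on every $T'$-box in $\Omega$. Integrating along the $j$th edge of the given $T$-box completes the induction. □

LEMMA 7.2. *If $g\circ m$ has order at most $r$ for every $g$, then $m$ has a certificate of size at most $r^3$ at every point.*

PROOF. Fix $x$. The function $F(y)=I\{m(y)\ne m(x)\}$ has order at most $r$. Call a set $A$ *sensitive* if $F(y)=1$ for some $y$ that differs from $x$ only within $A$. If $A$ is a minimal sensitive set with witness $y$, then only one term of $\Delta_AF(x,y)$ is nonzero. Hence $|A|\le r$.

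Take a maximal family $A_1,\dots,A_N$ of disjoint minimal sensitive sets. Starting from $x$, replace the coordinates in each $A_i$ by those of its witness with probability $t$, independently over $i$. Let $P(t)$ be the expected value of $F$ at the resulting point.

Since $F$ is a sum of functions of at most $r$ variables, $P$ is a polynomial of degree at most $r$. It takes values in $[0,1]$ on $[0,1]$, and $P'(0)=N$. Markov's inequality for polynomials states that such a polynomial has $|P'|\le r^2$ on $[0,1]$. So $N\le r^2$, and $S=\bigcup_iA_i$ has at most $r^3$ elements.

If $y_S=x_S$ and $F(y)=1$, then $S^c$ is sensitive and contains a minimal sensitive set. This contradicts maximality, so $S$ is a certificate. □

Let $\Pi_j$ denote piecewise polynomial interpolation in the $j$th variable at the nodes $\Gamma_K$, and put

$$e_K(f)=\max_j\|f-\Pi_jf\|_\infty.$$

By Taylor's theorem, (A1) gives $e_K(m)\le CK^{-s}$.

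LEMMA 7.3. *Let $f$ be bounded, of order at most $t$, with a certificate of size at most $k$ at every point. There are $C$ and $M$, depending only on $t,k,q$, and trees $\tau_1,\dots,\tau_M\in\mathcal T_t(K)$, such that $\widetilde f=C\|f\|_\infty\sum_\nu\tau_\nu$ satisfies*

$$\|f-\widetilde f\|_\infty\le Ce_K(f),\qquad e_K(\widetilde f)=0. \tag{7.3}$$

*Moreover, $\widetilde f$ depends only on variables on which $f$ depends.*

PROOF. We use induction on $t$. If $t=0$, then $f$ is constant. Otherwise let $\{j_1,\dots,j_h\}$, with $h\le k$, be a minimal certificate at the origin. It contains only variables on which $f$ depends. Let $f_i$ be $f$ with the coordinates $j_{i+1},\dots,j_h$ set to zero. Then $f_h=f$, and $f_0$ is the constant $f(0)$. Hence

$$f=f(0)+\sum_{i=1}^hu_i,\qquad u_i=f_i-f_{i-1}. \tag{7.4}$$

Since $f_{i-1}$ is free of $x_{j_i}$, we have $\|u_i-\Pi_{j_i}u_i\|_\infty\le e_K(f)$. Also

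$$\Pi_{j_i}u_i=c_q\sum_{p=0}^q\sum_{l=1}^K\phi_{l,p}(x_{j_i})\,u_{i,l,p}, \tag{7.5}$$

where $u_{i,l,p}$ is $u_i$ with $x_{j_i}$ set to the $p$th node of interval $l$.

The function $u_{i,l,p}$ is a difference of two restrictions of $f$ that differ only in the value given to $x_{j_i}$. It is therefore free of $x_{j_i}$, and has order at most $t-1$. It has certificates of size at most $2k$, sup norm at most $2\|f\|_\infty$, and $e_K(u_{i,l,p})\le2e_K(f)$.

Replace each $u_{i,l,p}$ by its approximation from the induction hypothesis, and substitute into (7.5) and (7.4) to define $\widetilde f$. By shrinking leaf values, we may use the same multiple of $\|f\|_\infty$ in all these approximations. For fixed $i$, $p$ and $\nu$, the sum over $l$ is then a multiple of one tree of depth $t$, by (2.2). The constant $f(0)$ is also a multiple of such a tree. The number of trees is thus bounded in terms of $t,k,q$.

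At any point, only one $l$ contributes to (7.5), so the total error is at most $Ce_K(f)$. Finally, each term of $\widetilde f$ is a piecewise polynomial in $x_{j_i}$ times a function that is free of $x_{j_i}$ and has $e_K=0$. Hence $e_K(\widetilde f)=0$. □

7.1. *Proofs of Theorems 5.1 and 5.2.*

PROOF OF THEOREM 5.1. Under (1.3), the product $\prod_{j\in T}\partial_jm$ vanishes everywhere whenever $|T|>r$. Lemma 7.1 gives the bound on the order, and Lemma 7.2 gives the certificates.

Conversely, suppose that $r+1$ partial derivatives, indexed by $T$, are nonzero at some point. On a small $T$-box nearby, $m$ is strictly monotone in each of these variables. Its minimum is then attained at exactly one vertex. If $g$ is the indicator of that value, then $\Delta_T(g\circ m)=\pm1$. □

PROOF OF THEOREM 5.2. Let $m_i$ be the approximation to $m$ given by Lemma 7.3 with $K=2^i$, $t=r$ and $k=r^3$. Then $\|m-m_i\|_\infty\le C2^{-is}$. Put $w_0=m_0$, and $w_i=m_i-m_{i-1}$ for $i\ge1$, so that $\|w_i\|_\infty\le C2^{-is}$.

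Each $w_i$ is a combination of a bounded number of trees of depth $r$. It therefore has order at most $r$ and certificates of bounded size. Since the dyadic partitions are nested, $e_{2^i}(w_i)=0$. A second application of Lemma 7.3 now represents $w_i$ *exactly*, with amplitude $C2^{-is}$. This proves (5.1).

Suppose that $r\ge2$, and truncate (5.1) at level $I$, with error $C2^{-Is}$. A tree at level $i$ has at most $r2^{i(r-1)}$ labels, each with $(q+2)d$ possible values, and it has $2^{ir}$ leaves. Round its leaf values to precision $2^{-(s+1)(I-i)}$. The total rounding error is at most

$$\sum_{i\le I}B2^{-is}2^{-(s+1)(I-i)}\le2B2^{-Is}.$$

The logarithm of the number of resulting functions is at most

$$C\sum_{i\le I}\big\{2^{ir}(1+I-i)+2^{i(r-1)}\log d\big\}\le C\big(2^{Ir}+2^{I(r-1)}\log d\big). \tag{7.6}$$

Taking $2^{-Is}$ to be a small multiple of $\epsilon$ gives (5.2).

If $r=1$, then $m$ is additive and has a certificate of size at most one, so it depends on a single variable. The class is a union of $d$ univariate Hölder balls. Each has entropy at most $C\epsilon^{-1/s}$ (Kolmogorov and Tikhomirov [11]), which gives (5.2). □

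7.2. *Proof of Theorem 5.3.*

*Upper bound.* Take $\epsilon^2=\min(\rho_n,1)$, and let $\mathcal N$ be an $\epsilon$-net of $\mathcal M$ consisting of uniformly bounded functions. By (5.2), we can arrange that $\log|\mathcal N|\le Cn\rho_n$. Let $\widehat m$ be the least squares estimator over $\mathcal N$.

Write $\|\cdot\|$ for the $L_2(\mu)$ norm, and put

$$\xi_i(f)=\{Y_i-f(X_i)\}^2-\{Y_i-m(X_i)\}^2.$$

With $\lambda=1/(4\sigma^2)$, integrating out the noise and using boundedness gives

$$\mathbb Ee^{-\lambda\xi_i(f)}=\int e^{-\lambda(f-m)^2/2}\,d\mu\le e^{-c\|f-m\|^2}. \tag{7.7}$$

By Jensen's inequality,

$$\mathbb E\Big[cn\|\widehat m-m\|^2-\lambda\sum_i\xi_i(\widehat m)\Big]\le\log\sum_{f\in\mathcal N}\mathbb Ee^{cn\|f-m\|^2-\lambda\sum_i\xi_i(f)}\le\log|\mathcal N|.$$

For every $f\in\mathcal N$, we have $\sum_i\xi_i(\widehat m)\le\sum_i\xi_i(f)$, and the right side has mean $n\|f-m\|^2$. Therefore

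$$\mathbb E\|\widehat m-m\|^2\le C\min_{f\in\mathcal N}\|f-m\|^2+\frac{C\log|\mathcal N|}{n}, \tag{7.8}$$

which proves (5.3).

*Lower bound.* We use the following consequence of Theorem 2.5 of Tsybakov [21].

(F) Suppose that $m_0=0,m_1,\dots,m_N$, with $N\ge2$, are at mutual distance at least $2\delta$ in some metric. Suppose also that $n\|m_i\|^2/(2\sigma^2)\le(\log N)/16$ for every $i$. Then every estimator has error at least $\delta$ with probability at least $1/4$ under some $m_i$.

The first term of $\rho_n$ is Stone's lower bound [18] for functions of $x_1,\dots,x_r$, since the other covariates are independent of these and of the response. It dominates the second term when $d=r$. So let $d>r$, and put

$$D=d-r+1,\qquad K=\big\lfloor(n/\log D)^{1/(2s+r-1)}\big\rfloor,\qquad H=K^{r-1}.$$

Divide $[0,1]^{r-1}$ into $H$ equal cubes. Let $\psi_1,\dots,\psi_H$ be rescaled copies of a fixed smooth bump, supported in their interiors. When $r=1$, take $\psi_1=1$. For a word $\omega\in\{r,\dots,d\}^H$, define

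$$m_\omega(x)=a\sum_{l=1}^H\psi_l(x_1,\dots,x_{r-1})\big(x_{\omega_l}-\tfrac12\big),\qquad a^2=c_1\frac{H\log D}{n}. \tag{7.9}$$

Near each point, $m_\omega$ depends on at most $r$ variables. Since $a\le\sqrt{c_1}K^{-s}$, it satisfies (A1) when $c_1$ is small.

A Hamming ball of radius $H/8$ contains at most $2^{0.55H}D^{H/8}\le D^{3H/4}$ words. Hence there are $N\ge\max(2,D^{H/4})$ words that differ pairwise in more than $H/8$ places. The corresponding functions have $\|m_\omega\|^2\asymp a^2$, and their mutual squared distances are at least $ca^2$.

For small $c_1$, (F) applies and gives risk at least $ca^2$. This is of order $(\log D/n)^{2s/(2s+r-1)}$. Since $\log D\ge c\log d$, we obtain (5.4). Corollary 5.4 follows by comparing the two terms of $\rho_n$. □

7.3. *Proof of Theorem 5.5.* Let $E_j$ denote integration over $x_j$, and let

$$m_U=\prod_{j\in U}(\mathrm{Id}-E_j)\prod_{j\notin U}E_j\,m$$

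be the components of the Hoeffding decomposition. By Theorem 5.1, they vanish for $|U|>r$. A function of at most $r$ variables with $e_K=0$ has sup norm at most $\Lambda$ times its maximum over the grid of nodes, for a constant $\Lambda\ge1$.

*Estimation of the components.* The mean of $\widehat m_U$ is obtained by applying the projection with kernel $\kappa$ to $m_U$ in each variable of $U$. These projections are bounded in the sup norm, and $m_U$ satisfies (A1) with constant $2^rL$. The bias is therefore at most $CK^{-s}$.

The product in (3.2) is bounded by $CK^r$ and has expected absolute value at most $C$. The $h$th absolute moment of each summand is thus at most $h!\,C^hK^{r(h-1)}$. By Bernstein's inequality, at a fixed $y$ the deviation from the mean exceeds

$$C\big(\sqrt{K^rz/n}+K^rz/n\big)$$

with probability at most $2e^{-z}$. There are at most $(CdK)^r$ pairs consisting of a set $U$ and a grid point. Taking $z=C\log(dn)$, we find that with probability at least $1-1/n$,

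$$\max_{|U|\le r}\|\widehat m_U-m_U\|_\infty\le C_1\eta_n. \tag{7.10}$$

The rest of the argument is deterministic on this event. Choose

$$c_0=2^{r^4}C_1,\qquad B_0=2^{r^3+2}\Lambda.$$

Fix $x$ and a current set $S$. By construction, $|S|\le r^4$. The Hoeffding components of $f=m(x_S,\cdot)$ are $f_T=\sum_{U\subset S}m_{U\cup T}(x_U,\cdot)$. By (7.10),

$$\|\widehat f_T-f_T\|_\infty\le c_0\eta_n=\lambda_{r+1}. \tag{7.11}$$

*Every step makes progress.* Let $S^\star$ be a certificate at $x$ with $|S^\star|\le r^3$. Suppose that $T$ is a largest set with $Z_T>\lambda_{|T|}$, and that it misses $S^\star$. The function $m(x_{S\cup S^\star},\cdot)$ is constant, so its $T$-component is zero. This reads

$$f_T(y_T)=-\sum_{\varnothing\ne W\subset S^\star\setminus S}f_{T\cup W}(y_T,x_W). \tag{7.12}$$

A term on the right is zero if $|T\cup W|>r$. Otherwise the maximality of $T$ and (7.11) bound it by $\Lambda\lambda_{|T|+1}+\lambda_{r+1}$. Hence

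$$Z_T\le\lambda_{r+1}+2^{r^3}\big(\Lambda\lambda_{|T|+1}+\lambda_{r+1}\big)\le B_0\lambda_{|T|+1}=\lambda_{|T|},$$

a contradiction. Each selected block therefore contains a new element of $S^\star$. After at most $r^3$ additions no statistic exceeds its threshold, so at termination

$$\|f_T\|_\infty\le\Lambda\lambda_1+\lambda_{r+1}\le C\eta_n\qquad\text{for all nonempty }T\subset S^c. \tag{7.13}$$

*Accuracy.* Let $y_S=x_S$, and let $S'$ be a certificate at $y$ of size at most $r^3$. Integrating out the variables outside $S\cup S'$ does not change the value at $y$. Hence

$$m(y)=\sum_{T\subset S'\setminus S}f_T(y).$$

By (7.13), this is within $C\eta_n$ of $f_\varnothing$, and by (7.11) it is within $C\eta_n$ of $\widetilde m(x)$. This proves parts 1 and 2.

If $j\notin S$, then $m$ oscillates by at most $C\eta_n$ along the line through $x$ in direction $j$. On an interval of length $h=\eta_n^{1/s}$ containing $x_j$, the Taylor polynomial at $x_j$ therefore oscillates by at most $C(\eta_n+h^s)$. Markov's inequality for polynomials gives $|\partial_jm(x)|\le C\eta_n/h$, which is part 3.

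*Lower bound.* Replace $K$ by $\max(K,2)$. Choose $\lfloor d/r\rfloor$ disjoint groups of $r$ variables. For each group, take $K^r$ smooth bumps of height $c_2K^{-s}$, supported in disjoint cubes of side $1/K$.

For small $c_2$, these $N=\lfloor d/r\rfloor K^r$ functions belong to $\mathcal M$. They are at sup distance at least $c_2K^{-s}$ from each other and from zero. Each has $n\|m\|^2\le Cc_2^2\log(dn)$. Also $\log N\ge c\log(dn)$, as one sees by treating $d\ge n$ and $d<n$ separately. Now apply (F). □

7.4. *Proof of Theorem 5.6.* The functions in $\mathcal C$ are uniformly bounded. By Theorem 5.2, some $f^\star\in\mathcal C$ has $\|f^\star-m\|_\infty^2\le C\rho_n$.

After $n$ Frank–Wolfe steps, the average squared residual exceeds its minimum over $\mathcal C$ by at most $C/n$. This is Theorem 1 of Jaggi [7], with the curvature constant bounded by twice the squared diameter of $\mathcal C$. In the empirical norm and inner product, it gives

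$$\|\overline m-m\|_n^2\le\|f^\star-m\|_n^2+2\langle\varepsilon,\overline m-f^\star\rangle_n+C/n. \tag{7.14}$$

Let $\zeta$ be a vector of independent random signs. By symmetrization and contraction (Ledoux and Talagrand [13]),

$$\mathbb E\sup_{f\in\mathcal C}\big(\|f-m\|^2-\|f-m\|_n^2\big)\le C\,\mathbb E\sup_{f\in\mathcal C}\langle\zeta,f\rangle_n. \tag{7.15}$$

A linear functional on $\operatorname{conv}\mathcal T_r(2^i)$ is maximized at a tree with leaf values $\pm1$. The logarithm of the number of such trees is at most $C(2^{ir}+2^{i(r-1)}\log d)$. Apply the maximal inequality for finitely many sub-Gaussian variables, conditionally on the design, to the random terms in (7.14) and (7.15). We obtain

$$\mathbb E\|\overline m-m\|^2\le C\rho_n+\frac{C}{\sqrt n}\sum_{i=0}^J\Big(2^{i(r/2-s)}+2^{i((r-1)/2-s)}\sqrt{\log d}\Big). \tag{7.16}$$

By the choice of $J$, the term with $i=J$ contributes at most $C\rho_n$. If $r>2s+1$, both geometric sums are dominated by their last terms. In general, each sum is either dominated by its last term or bounded by $J+1\le C\log n$ times its first. This gives (5.5). □

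7.5. *Proof of Proposition 6.1.* For part 1, let $z_1,\dots,z_{K^d}$ be the centers of a regular partition of the cube. Consider

$$m_\omega(x)=c\sum_l\omega_l\Big(\frac1{2K}-\|x-z_l\|_\infty\Big)_+,\qquad\omega_l\in\{0,1\}.$$

For $c\le1$, these functions are $1$-Lipschitz, and their gradients have at most one nonzero entry outside a finite union of hyperplanes. Each summand has squared norm of order $c^2K^{-2-d}$. Take $K\asymp n^{1/(2+d)}$, and choose binary words at mutual Hamming distance of order $K^d$ as in Section 7.2, including the zero word. For small $c$, (F) gives risk at least $c_dK^{-2}$.

For part 2, let $\theta$ be smooth, with values in $[0,1]$, equal to one on $[3/8,5/8]$ and supported in $[1/4,3/4]$. The function $m_1(y)=c\prod_j\theta(y_j)$ satisfies (A1) for some $c>0$ independent of $d$, and $m_1(x)=c$. The Kullback–Leibler divergence between the samples under $m_1$ and under $m_0=0$ is at most $nc^22^{-d}/(2\sigma^2)$, which tends to zero. No estimator can therefore be consistent under both. □

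**REFERENCES**

[1] Ausset, G., Clémençon, S. and Portier, F. (2021). Nearest neighbour based estimates of gradients: Sharp nonasymptotic bounds and applications. In *Proc. AISTATS*.

[2] Barron, A., Cohen, A., Dahmen, W. and DeVore, R. (2008). Approximation and learning by greedy algorithms. *Ann. Statist.* **36** 64–94.

[3] Bertin, K. and Lecué, G. (2008). Selection of variables and dimension reduction in high-dimensional non-parametric regression. *Electron. J. Stat.* **2** 1224–1241.

[4] Bruckner, A. M., Petruska, G., Preiss, D. and Thomson, B. S. (1991). The equation $u_xu_y=0$ factors. *Acta Math. Hungar.* **57**.

[5] Chen, J., Song, L., Wainwright, M. and Jordan, M. (2018). Learning to explain: An information-theoretic perspective on model interpretation. In *Proc. ICML*.

[6] Comminges, L. and Dalalyan, A. (2012). Tight conditions for consistency of variable selection in the context of high dimensionality. *Ann. Statist.* **40** 2667–2696.

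[7] Jaggi, M. (2013). Revisiting Frank–Wolfe: Projection-free sparse convex optimization. In *Proc. ICML*.

[8] Jeong, S. and Ročková, V. (2023). The art of BART: Minimax optimality over nonhomogeneous smoothness in high dimension. *J. Mach. Learn. Res.* **24**.

[9] Joshi, N., Misiakiewicz, T. and Srebro, N. (2024). On the complexity of learning sparse functions with statistical and gradient queries. In *Proc. NeurIPS*.

[10] Kohler, M., Krzyżak, A. and Langer, S. (2022). Estimation of a function of low local dimensionality by deep neural networks. *IEEE Trans. Inform. Theory* **68**.

[11] Kolmogorov, A. N. and Tikhomirov, V. M. (1959). $\varepsilon$-entropy and $\varepsilon$-capacity of sets in function spaces. *Uspekhi Mat. Nauk* **14** 3–86.

[12] Lafferty, J. and Wasserman, L. (2008). Rodeo: Sparse, greedy nonparametric regression. *Ann. Statist.* **36** 28–63.

[13] Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces*. Springer.

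[14] Midrijānis, G. (2004). Exact quantum query complexity for total Boolean functions. arXiv:quant-ph/0403168.

[15] Miller, H. and Hall, P. (2010). Local polynomial regression and variable selection. *IMS Collections* **6** 216–233.

[16] Nisan, N. (1991). CREW PRAMs and decision trees. *SIAM J. Comput.* **20** 999–1007.

[17] Nisan, N. and Szegedy, M. (1994). On the degree of Boolean functions as real polynomials. *Comput. Complexity* **4** 301–313.

[18] Stone, C. J. (1982). Optimal global rates of convergence for nonparametric regression. *Ann. Statist.* **10** 1040–1053.

[19] Stone, C. J. (1994). The use of polynomial splines and their tensor products in multivariate function estimation. *Ann. Statist.* **22** 118–171.

[20] Tal, A. (2013). Properties and applications of Boolean function composition. In *Proc. ITCS*.

[21] Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer.

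[22] Xu, Z., Ghosh, S. and Tan, Y. S. (2026). On the statistical optimality of optimal decision trees. arXiv:2603.05340.

[23] Yang, Y. and Tokdar, S. T. (2015). Minimax-optimal nonparametric regression in high dimensions. *Ann. Statist.* **43** 652–674.
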